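\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\ww}{\mathbf w}
\newcommand{\bchi}{\widetilde{\chi}_q}
\DeclareMathOperator{\lm}{lm}
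\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}

\title{\bf Supports of $q$-characters and monoidal categorifications\\ of type $A$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Hernandez and Leclerc that the categories
$\CC_\xi$ attached to linearly oriented quivers of types $A$ and $D$ are monoidal
categorifications of cluster algebras. A cluster monomial is determined, up to a scalar,
by the set of Laurent monomials occurring in it. Hence a module whose truncated
$q$-character is a cluster monomial is automatically simple, and no irreducibility
criterion for tensor products is needed.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}

A monoidal categorification realizes a cluster algebra as a Grothendieck ring, in such a
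way that the cluster monomials become the classes of the real simple objects. The notion
is due to Hernandez and Leclerc \cite{HL1}, who found the first examples among
representations of quantum affine algebras. The main difficulty in such examples is to
show that the tensor products corresponding to cluster monomials are simple.

In \cite{HL2}, Hernandez and Leclerc attached a category $\CC_\xi$ to every Dynkin quiver.
For the linear orientations of $A_n$ and $D_n$ they proved that it categorifies a cluster
algebra of the same type \cite[Theorems 4.2 and 5.6]{HL2}. They decide case by case which
tensor products of two prime modules are simple, and then pass to any number of factors
by the main theorem of \cite{H2}. Brito and Chari \cite{BC} treated all orientations in
type $A$. More general results have been obtained with perverse sheaves on quiver
varieties \cite{N,KQ}, with triangular bases \cite{Q1}, and with invariants of
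$R$-matrices \cite{KKOP}.

Here we prove the two theorems of \cite{HL2} without any of these tools. The starting
point is Proposition~\ref{rigid}: if every Laurent monomial of an element $u$ of a cluster
algebra occurs in a cluster monomial $b$, then $u$ is a multiple of $b$. Since
$q$-characters have nonnegative coefficients, this applies to each composition factor of
a module of class $b$, so the module is simple. It then remains to see that each cluster
\emph{variable} is the class of a module, and this takes one short argument in each type.
We use only the Laurent phenomenon, the classification and the Caldero--Chapoton formula
in finite type, and the basic properties of $q$-characters recalled in \S\ref{facts}.

Proposition~\ref{rigid} has close relatives. Cluster variables were characterized by
support conditions in rank~$2$ by Lee, Li and Zelevinsky \cite{LLZ}, and in rank~$3$ by
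Lee, Li and Schiffler \cite{LLS}. Qin \cite[\S3.4]{Q2} recognizes a cluster monomial from
its degrees in several seeds, and Cao \cite{C} distinguishes cluster monomials from one
another by Newton polytopes. Following a valuation through mutations, as we do in
Lemma~\ref{lead}, is a standard device of the tropical theory, see \cite{GHKK}. Newton
polytopes of truncated $q$-characters appear in \cite{CFM,HKLP}, where they serve to
compute pole orders and to describe prime modules. What we add is the use of supports to
prove the categorification itself. Truncated $q$-characters, and the pair of tensor
products used in Proposition~\ref{propD}, are ideas of \cite{HL1,HL2}; we prove what we
need about them.

\section{Cluster algebras and leading monomials}\label{sect2}

\subsection{}
Let $\A$ be the cluster algebra over $\Z$ defined by a quiver with frozen vertices. The
frozen variables are not inverted. They count as cluster variables and belong to every
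cluster. A \emph{cluster monomial} is a monomial in the elements of one cluster. Mutating
a cluster $\zz$ at a non frozen variable $z_k$ replaces it by $z_k^*$, where
\begin{equation}\label{exch}
z_kz_k^*=P+P',
\end{equation}
and $P,P'$ are monomials in the other elements of $\zz$ with no common factor.

Every element of $\A$ is a Laurent polynomial with integer coefficients in every cluster
\cite{FZ1}. If the non frozen part of the quiver is a Dynkin quiver, there are only
finitely many clusters \cite{FZ2}. We fix an initial cluster $\xx$. The \emph{support}
$\Supp(u)$ of a Laurent polynomial $u$ in $\xx$ is the set of Laurent monomials having a
nonzero coefficient in $u$.

\subsection{}
A \emph{monomial order} on a cluster $\zz$ is a total order on the group of Laurent
monomials in $\zz$, compatible with multiplication. A nonzero Laurent polynomial $u$ in
$\zz$ then has a leading (largest) monomial $\lm(u)$. The map $\lm$ extends
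multiplicatively to nonzero rational functions, and $\lm(u+v)=\lm(u)$ whenever
$\lm(u)>\lm(v)$.

\begin{lemma}\label{lead}
Fix a monomial order on $\zz$, and let $\ww$ be any cluster. Then $\lm$ maps the group of
Laurent monomials in $\ww$ isomorphically onto the group of Laurent monomials in $\zz$.
Consequently, if $u=\sum_N c_NN$ is a nonzero Laurent polynomial in $\ww$, then
$\lm(u)=\max\{\lm(N)\mid c_N\ne0\}$.
\end{lemma}

\begin{proof}
We must show that the $\lm(w_j)$ form a basis of the group of Laurent monomials in $\zz$.
This is clear for $\ww=\zz$. Assume it for $\ww$, and write an exchange relation as
$w_kw_k^*=P+P'$ with $\lm(P)\ge\lm(P')$. Then
\begin{equation}\label{lmexch}
\lm(w_k^*)=\lm(P)\,\lm(w_k)^{-1}.
\end{equation}
As $P$ does not involve $w_k$, replacing $\lm(w_k)$ by $\lm(w_k^*)$ gives a basis again.
The last assertion holds because the $\lm(N)$ are pairwise distinct.
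\end{proof}

\begin{proposition}\label{rigid}
Let $b$ be a cluster monomial and let $u\in\A$. If $\Supp(u)\subset\Supp(b)$, then
$u\in\Z b$.
\end{proposition}

\begin{proof}
Let $\zz$ be a cluster in which $b$ is a monomial. Suppose that the expansion of $u$ in
$\zz$ contains a Laurent monomial $N_0\ne b$. Choose a monomial order on $\zz$ with
$N_0>b$; a lexicographic order or its opposite will do. Lemma~\ref{lead} with $\ww=\xx$
gives
\[
N_0\le \lm(u)=\max_{N\in\Supp(u)}\lm(N)\le\max_{N\in\Supp(b)}\lm(N)=\lm(b)=b,
\]
a contradiction.
\end{proof}

The next statement is a form of the well-known completeness of the $g$-vector fan in
finite type. It also follows directly from Lemma~\ref{lead}.

\begin{proposition}\label{complete}
Assume that $\A$ has finitely many clusters, and fix a monomial order on $\xx$. Let $m$ be
a Laurent monomial in $\xx$.
\begin{itemize}
\item[\rm(i)] There is a Laurent monomial $b$ in some cluster such that $\lm(b)=m$ and all
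non frozen variables have nonnegative exponents in $b$.
\item[\rm(ii)] If no element of $\Supp(b)$ contains a negative power of a frozen variable,
then $b$ is a cluster monomial.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lead}, each cluster $\zz$ has a unique Laurent monomial $b_\zz$ with
$\lm(b_\zz)=m$. By \eqref{exch}, all cluster variables take positive values at the point
$\xx=(1,\ldots,1)$. Choose $\zz$ so that the value of $b_\zz$ at this point is maximal.
Suppose that a non frozen $z_k$ has exponent $-e<0$ in $b_\zz$, and write \eqref{exch}
with $\lm(P)\ge\lm(P')$. Then
\[
b_\zz\,(z_kz_k^*/P)^e=b_\zz\,(1+P'/P)^e
\]
is a Laurent monomial in the mutated cluster. Its leading monomial is $m$ by
\eqref{lmexch}, and its value is larger than that of $b_\zz$. This is impossible, so
$b=b_\zz$ is as required.

(ii) Let a frozen variable $f$ tend to $0^+$, the other elements of $\xx$ being equal
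to~$1$. In \eqref{exch}, $f$ divides at most one of $P,P'$. By induction, every cluster
variable other than $f$ therefore has a finite positive limit. The hypothesis implies that
$b$ stays bounded, so the exponent of $f$ in $b$ is nonnegative.
\end{proof}

\subsection{}
A simple object $S$ of a monoidal category is called \emph{real} when $S\otimes S$ is
again simple.

\begin{definition}[\cite{HL1,HL2}]
An abelian monoidal category is a \emph{monoidal categorification} of $\A$ if its
Grothendieck ring can be identified with $\A$ so that the set of classes of real simple
objects is the set of cluster monomials.
\end{definition}

\section{The categories $\CC_\xi$ and their truncated $q$-characters}\label{sect3}

\subsection{}
Let $\g$ be of type $A_n$ or $D_n$, with vertex set $I=\{1,\ldots,n\}$. We orient the
Dynkin diagram as follows:
\[
1\to2\to\cdots\to n\quad(A_n),\qquad\qquad
1\to2\to\cdots\to n-2\to n-1,\quad n-2\to n\quad(D_n).
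\]
Call this quiver $Q$, and fix $\xi\colon I\to\Z$ with $\xi_j=\xi_i-1$ for every arrow
$i\to j$. These are the quivers of \cite{HL2}, where the vertices in type $A$ are numbered
from the other end.

It is convenient to add a symbol $0$ preceding the vertex $1$. Each $k\in I$ then has a
unique predecessor $k'\in I\cup\{0\}$. We write $l\preceq k$ if $l$ lies on the path from
$0$ to $k$, endpoints included.

\subsection{}\label{facts}
Let $q\in\C^*$ be of infinite order. We consider finite-dimensional modules of type~$1$
over the quantum loop algebra $U_q(L\g)$, with spectral parameters in $q^\Z$. The simple
ones are the $L(m)$, where $m$ is a \emph{dominant} monomial in the variables $Y_{i,p}$
$(i\in I,\ p\in\Z)$, that is, one with no negative exponent. Put
\[
A_{i,p}=Y_{i,p-1}Y_{i,p+1}\prod_{j\sim i}Y_{j,p}^{-1},
\]
where $j\sim i$ means that $j$ is adjacent to $i$. The $A_{i,p}$ are algebraically
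independent. We need the following standard facts.

\begin{itemize}
\item[(Q1)] \cite{FR,FM} The $q$-character $\chi_q$ is an injective homomorphism from the
Grothendieck ring to $\Z[Y_{i,p}^{\pm1}]$. The \emph{normalized} $q$-character
$m^{-1}\chi_q(L(m))$ is a polynomial in the $A_{i,p}^{-1}$ with coefficients in $\N$ and
constant term $1$. The module $L(m_1m_2)$ is a composition factor of
$L(m_1)\otimes L(m_2)$.

\item[(Q2)] \cite[\S5]{FM} The $q$-character of a fundamental module $L(Y_{i,p})$ is
produced by the Frenkel--Mukhin algorithm. Starting from $Y_{i,p}$, this repeatedly
expands a monomial $m$ already found, at a vertex $j$ where $m$ is dominant, according to
the simple $U_q(L\mathfrak{sl}_2)$-character labelled by the $j$-part of $m$. Such an
expansion multiplies $m$ only by factors $A_{j,s+1}^{-1}$ for which $Y_{j,s}$ occurs in
$m$. If the $j$-part of $m$ is a single variable $Y_{j,s}$, the expansion is
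$m(1+A_{j,s+1}^{-1})$.

\item[(Q3)] \cite{CP,H1} Let $J\subset I$ be connected, with Lie subalgebra $\g_J$.
Setting $A_{i,p}^{-1}=0$ for $i\notin J$ in the normalized $q$-character of $L(m)$ gives
the normalized $q$-character of the simple $U_q(L\g_J)$-module labelled by the $J$-part
of $m$.

\item[(Q4)] \cite[\S6]{FM} For $\g=\mathfrak{sl}_{h+1}$, let $i,j$ be the two ends of the
diagram, in either order ($i=j$ if $h=1$). Then $L(Y_{i,p})$ is a dual of
$L(Y_{j,p+h+1})$.
\end{itemize}

\subsection{}
For $i\in I$ set
\[
x_i=Y_{i,\xi_i+2},\qquad y_i=Y_{i,\xi_i},\qquad f_i=x_iy_i,\qquad
t_i=A_{i,\xi_i+1}^{-1}=x_i^{-1}y_i^{-1}\,y_{i'}\prod_{i\to j}x_j,
\]
and let $x_0=y_0=1$. Let $\M$ be the set of dominant monomials in the $x_i$ and $y_i$. The
category $\CC_\xi$ consists of the modules whose composition factors are all of the form
$L(m)$ with $m\in\M$. For such a module $V$, the \emph{truncated $q$-character}
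$\bchi(V)$ is the sum of the terms of $\chi_q(V)$ that lie in
$\Z[x_i^{\pm1},y_i^{\pm1}]$.

We fix an order on the Laurent monomials in the $x_i,y_i$, compatible with multiplication,
such that $t_i<1$ for all $i$. It exists because the $t_i$ are multiplicatively
independent.

\begin{lemma}\label{trunc}
The category $\CC_\xi$ is monoidal, and $\bchi$ is an injective ring homomorphism on its
Grothendieck ring. For $m\in\M$ we have $\bchi(L(m))\in m\,\N[t_1,\ldots,t_n]$, with
leading term $m$. The image $\K$ of $\bchi$ is generated by the $\bchi(L(x_i))$ and
$\bchi(L(y_i))$.
\end{lemma}

\begin{proof}
If $s\in\xi_j+2\N$, then every variable $Y_{l,r}$ of $A_{j,s+1}$ satisfies
$r\in\xi_l+2\N$. By (Q2), the normalized $q$-characters of $L(x_i)$ and $L(y_i)$ therefore
involve only factors $A_{j,r}^{-1}$ with $r\in\xi_j+1+2\N$. By (Q1), the same holds for
all $L(m)$ with $m\in\M$.

Consider a monomial equal to an element of $\M$ times a product of such factors. Suppose
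that some factor $A_{j,r}^{-1}$ differs from $t_j$, so that $r\ge\xi_j+3$, and choose one
with $r$ maximal. The resulting $Y_{j,r+1}^{-1}$ could only be cancelled by a factor
$A_{l,r+1}^{-1}$ with $l\sim j$. As $r+1\ge\xi_l+3$, maximality excludes this. So the
monomial is not dominant and does not lie in $\Z[x_i^{\pm1},y_i^{\pm1}]$.

It follows that the dominant monomials of a tensor product of simple objects of $\CC_\xi$
lie in $\M$, so $\CC_\xi$ is monoidal. It also follows that truncation amounts to setting
all $A_{j,r}^{-1}$ other than the $t_j$ equal to $0$ in normalized $q$-characters. Hence
$\bchi$ is multiplicative and $\bchi(L(m))$ has the stated form. Distinct simple objects
have distinct leading monomials, whence injectivity. Finally, the tensor product of
fundamental modules with highest monomial $m$ contains $L(m)$ once, and its other
composition factors have smaller highest weight. Induction on the highest weight gives the
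last assertion.
\end{proof}

For $l\preceq k$ in $I\cup\{0\}$, define
\[
t_{l,k}=\prod_{l\prec r\preceq k}t_r,\qquad
F_{l,k}=\sum_{l\preceq p\preceq k}t_{p,k},\qquad
z_{l,k}=x_ly_kF_{l,k}.
\]
In particular $t_{k,k}=1$, and $z_{k,k}=f_k$ for $k\in I$. Let $p\prec k$, and let $r$ be
the vertex following $p$ on the path to $k$. The product $t_{p,k}$ telescopes:
\begin{equation}\label{tele}
y_k\,t_{p,k}=y_p\,x_r^{-1}\prod_{s}x_s,
\end{equation}
where $s$ runs over the vertices with $s\not\preceq k$ and $p\prec s'\preceq k$.

\begin{lemma}\label{fund}
For $k\in I$ we have $\bchi(L(x_k))=x_k$ and $\bchi(L(y_k))=z_{0,k}$.
\end{lemma}

\begin{proof}
In the algorithm (Q2), a monomial discarded by truncation leads only to discarded
monomials, and a factor $t_j$ can only be produced from a monomial containing $y_j$. So
$x_k$ produces nothing. By \eqref{tele}, the only $y$-variable in $y_kt_{p,k}$ is $y_p$,
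and $x_p$ does not occur. Thus for $p\ne0$ this monomial produces exactly one new
monomial, $y_kt_{p,k}t_p=y_kt_{p',k}$, with multiplicity one. For $p=0$ it produces none.
\end{proof}

\subsection{}\label{CCsect}
From now on, $\A$ is the cluster algebra with initial cluster
$\xx=(x_1,\ldots,x_n,f_1,\ldots,f_n)$, the $f_i$ being frozen, whose quiver has arrows
\[
f_i\to x_i\quad(i\in I),\qquad\qquad x_i\to x_j,\quad x_j\to f_i\quad(i\to j\text{ in }Q).
\]
This is the initial seed of \cite{HL2}, up to reversing all arrows in type $A$, which does
not change $\A$. The Laurent monomials in $\xx$ are the Laurent monomials in the
$x_i,y_i$, and $t_i$ is the ratio of the two monomials in the exchange relation of $x_i$.

Let $E_i$ be the injective hull of the simple representation of $Q$ at $i$, and put
$E_0=0$. For a representation $X$ of $Q$ with minimal injective resolution
$0\to X\to\bigoplus E_i^{a_i}\to\bigoplus E_i^{c_i}\to0$, put
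\begin{equation}\label{CC}
F_X=\sum_{d\in\N^I}\chi(\Gr_d(X))\,t^d,\qquad z_X=x^c\,y^a\,F_X.
\end{equation}
Here $\chi(\Gr_d(X))$ is the Euler characteristic of the variety of subrepresentations
with dimension vector $d$. One has $F_{X\oplus X'}=F_XF_{X'}$. The Caldero--Chapoton
formula \cite{CC} says that \emph{the non initial cluster variables of $\A$ are the $z_X$
with $X$ indecomposable}.

Let us check the frozen factor in this form of the formula. The variable attached to $X$
has $g$-vector $c-a$ and $F$-polynomial $F_X$ \cite{CC,DWZ}. By
\cite[Corollary 6.3]{FZ4}, it equals $x^{c-a}F_X$ divided, for each $i$, by the lowest
power of $f_i$ occurring in $F_X$. The exponent of $f_i$ in $t^d$ is
$\sum_{i\to j}d_j-d_i$. Its minimum over the subrepresentations of $X$ is $-a_i$, attained
by the part of the socle at $i$. This gives $x^{c-a}f^aF_X=z_X$.

For $l\prec k$, let $X_{l,k}$ be the kernel of the surjection $E_k\to E_l$. It is the
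indecomposable representation with $\C$ at the vertices $p$ such that $l\prec p\preceq k$,
and $0$ elsewhere. We put $X_{k,k}=0$. The subrepresentations of $X_{l,k}$ are the
$X_{p,k}$ with $l\preceq p\preceq k$, so $z_{X_{l,k}}=z_{l,k}$ for $l\prec k$. In
particular the $z_{0,k}$ are cluster variables. Lemmas~\ref{trunc} and~\ref{fund},
together with \eqref{tele}, now give
\begin{equation}\label{incl}
\K\subset\A\qquad\text{and}\qquad \K\subset\Z[x_i^{\pm1},f_i\mid i\in I].
\end{equation}

\subsection{}
We can now reduce the theorems to a statement about single cluster variables.

\begin{proposition}\label{criterion}
Suppose that each cluster variable of $\A$ is the truncated $q$-character of an object of
$\CC_\xi$. Then $\K=\A$, and the cluster monomials are exactly the truncated
$q$-characters of the simple objects. Every simple object is real, and $\CC_\xi$ is a
monoidal categorification of $\A$.
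\end{proposition}

\begin{proof}
The hypothesis and \eqref{incl} give $\K=\A$. Taking tensor products, we can write any
cluster monomial as $b=\bchi(V)$. Let $S_1,\ldots,S_N$ be the composition factors of $V$,
with repetitions. All coefficients are nonnegative, so
$\Supp(\bchi(S_i))\subset\Supp(b)$. By Proposition~\ref{rigid}, $\bchi(S_i)=c_ib$ for some
integer $c_i\ge1$. Since $\sum c_i=1$, the module $V$ is simple. Thus
\begin{equation}\label{simple}
b=\bchi\bigl(L(\lm(b))\bigr)\qquad\text{for every cluster monomial }b.
\end{equation}

Conversely, let $m\in\M$, and let $b$ be given by Proposition~\ref{complete}\,(i). Choose
a monomial $\varphi$ in the $f_i$ such that $b\varphi$ is a cluster monomial. By
\eqref{simple}, we have $b\varphi=\bchi(L(m\varphi))$ and $\varphi=\bchi(L(\varphi))$. As
$L(m\varphi)$ is a composition factor of $L(m)\otimes L(\varphi)$, we get
$\Supp(b)\subset\Supp(\bchi(L(m)))$. By \eqref{incl} and
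Proposition~\ref{complete}\,(ii), $b$ is a cluster monomial, and \eqref{simple} gives
$b=\bchi(L(m))$. Finally $b^2$ is also a cluster monomial, so $L(m)$ is real.
\end{proof}

\section{Type $A$}\label{sect4}

\subsection{}
The following proposition holds for both of our quivers, and will be used again in
type~$D$.

\begin{proposition}\label{propA}
For $k\in I$ and $l\preceq k$, we have $\bchi(L(x_ly_k))=z_{l,k}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{fund} we may assume $l\ne0$. Let $V=L(x_l)\otimes L(y_k)$. Then
\[
\bchi(V)=x_ly_kF_{0,k}=z_{l,k}+m'F_{0,l'},\qquad\text{where }m'=x_ly_kt_{l',k}.
\]
By \eqref{tele}, the only dominant monomials in $\bchi(V)$ are $x_ly_k$ and
$m'=y_{l'}\prod_sx_s$, each with coefficient~$1$. The summand $m'F_{0,l'}$ is the
truncated $q$-character of $L(y_{l'})\otimes\bigotimes_sL(x_s)$. It has only one dominant
monomial, so this module is $L(m')$. It therefore suffices to show that $V$ is not simple,
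for then its composition factors are $L(x_ly_k)$ and $L(m')$, each occurring once.

Let $J$ be the path from $l$ to $k$ and $h$ its number of vertices, so that
$\g_J=\mathfrak{sl}_{h+1}$. If $V$ were simple, then by (Q3) the tensor product of the
$U_q(L\g_J)$-modules labelled by $x_l$ and $y_k$ would be simple. But $y_k=Y_{k,\xi_k}$
and $x_l=Y_{l,\xi_k+h+1}$, so these two modules are dual by (Q4). Their tensor product has
dimension greater than $1$ and has the trivial module as a composition factor, so it is
not simple.
\end{proof}

\subsection{}
In type $A_n$, the $X_{l,k}$ with $l\prec k$ are all the indecomposable representations of
$Q$. So the cluster variables are the $x_k$ and the $z_{l,k}$ with $k\in I$ and
$l\preceq k$, the frozen ones being the $z_{k,k}$. Lemma~\ref{fund} and
Proposition~\ref{propA} verify the hypothesis of Proposition~\ref{criterion}, and we
obtain:

\begin{theorem}\label{thA}
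In type $A_n$, the map $\bchi$ makes $\CC_\xi$ a monoidal categorification of $\A$.
\end{theorem}

\section{Type $D$}\label{sect5}

\subsection{}
In type $D_n$, the indecomposable representations other than the $X_{l,k}$ correspond to
the positive roots
\[
(\alpha_{i+1}+\cdots+\alpha_j)+2(\alpha_{j+1}+\cdots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n,
\qquad 0\le i<j\le n-2.
\]
Let $X$ be the representation attached to $(i,j)$. All its maps have maximal rank. If
$j<n-2$, the line in $\C^2$ coming from the vertex $j$ and the kernels of the two maps
leaving the vertex $n-2$ are three distinct lines. The socle of $X$ is the sum of the
simple representations at $n-1$ and $n$, and comparing dimension vectors gives the minimal
injective resolution
\[
0\to X\to E_{n-1}\oplus E_n\to E_i\oplus E_j\to0.
\]
The subrepresentations of $X$ vanishing at $n$ are those of $X_{j,n-1}$, and the ones
vanishing at $n-1$ are those of $X_{j,n}$. Only $0$ vanishes at both. The remaining ones
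contain the socle, and correspond to the subrepresentations of the quotient
$X_{i,n-2}\oplus X_{j,n-2}$. Write $G_p=F_{p,n-2}$, so that $F_{p,k}=1+t_kG_p$ for
$k\in\{n-1,n\}$ and $p\le n-2$. By \eqref{CC}, the cluster variable attached to $X$ is
\[
z^\dag_{i,j}=x_ix_jy_{n-1}y_n\bigl(1+(t_{n-1}+t_n)G_j+t_{n-1}t_nG_iG_j\bigr).
\]

\subsection{}
To realize this variable we need only an upper bound on a support.

\begin{proposition}\label{propD}
For $0\le i<j\le n-2$, we have $\bchi(L(x_ix_jy_{n-1}y_n))=z^\dag_{i,j}$.
\end{proposition}

\begin{proof}
Put $m=x_ix_jy_{n-1}y_n$. The module $L(m)$ is a composition factor of both
$L(x_iy_{n-1})\otimes L(x_jy_n)$ and $L(x_jy_{n-1})\otimes L(x_iy_n)$. By
Proposition~\ref{propA}, their truncated $q$-characters are
\begin{align*}
m(1+t_{n-1}G_i)(1+t_nG_j)&=z^\dag_{i,j}+m\,t_{n-1}(G_i-G_j),\\
m(1+t_{n-1}G_j)(1+t_nG_i)&=z^\dag_{i,j}+m\,t_n(G_i-G_j).
\end{align*}
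Since $G_i-G_j$ involves neither $t_{n-1}$ nor $t_n$, the two extra terms have disjoint
supports. Hence $\Supp(\bchi(L(m)))\subset\Supp(z^\dag_{i,j})$. By \eqref{incl} and
Proposition~\ref{rigid}, $\bchi(L(m))$ is a multiple of $z^\dag_{i,j}$, and $m$ has
coefficient $1$ in both.
\end{proof}

\begin{example}
Take $n=4$ and $(i,j)=(0,1)$. Then $m=x_1y_3y_4$, $G_0=1+t_2+t_1t_2$ and $G_1=1+t_2$. The
two extra terms are $mt_1t_2t_3$ and $mt_1t_2t_4$. The variable $z^\dag_{0,1}$ contains a
second dominant monomial, $mt_1t_2t_3t_4=y_2$. We did not have to show separately that it
occurs in $L(m)$, nor to examine the dominant monomials of the tensor powers of $L(m)$.
\end{example}

The cluster variables in type $D_n$ are the $x_k$, the $z_{l,k}$ and the $z^\dag_{i,j}$.
By Lemma~\ref{fund} and Propositions~\ref{propA} and~\ref{propD}, all of them are
truncated $q$-characters of modules. Proposition~\ref{criterion} gives:

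\begin{theorem}\label{thD}
In type $D_n$, the map $\bchi$ makes $\CC_\xi$ a monoidal categorification of $\A$.
\end{theorem}

\begin{remark}
Cluster variables are irreducible elements of $\A$ \cite{GLS}. So in both types the prime
simple objects of $\CC_\xi$ are those corresponding to cluster variables, and every simple
object is a tensor product of them. Moreover $\A=\K$ is a polynomial ring in the
$2n$ fundamental classes, hence factorial. A tensor product of prime simple objects is
therefore simple if and only if their classes lie in a common cluster. The irreducibility
criteria from which \cite{HL2} deduces the theorems thus become consequences of them.
\end{remark}

\end{document}
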